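\documentclass{amsart}
\usepackage{amssymb,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ocM{\overline{\mathcal M}}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\bE{\mathbb E}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\mm{{\bm m}}
\newcommand\irr{\mathrm{irr}}

\title{Sections of cotangent line bundles on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine, up to a logarithmic factor, the first degree in which
  products of cotangent line bundles on the moduli spaces of stable
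  curves have nonzero sections. As an application, we show that the
  optimal effective nonvanishing bound for foliated surfaces with
  algebraic leaves of genus $g$ is $g^{2+o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The cotangent line bundles $L_1,\dotsc,L_n$ on $\ocM_{g,n}$ are best
known through their first Chern classes, whose intersection numbers
are given by the Witten--Kontsevich theorem \cite{Wit91,Kon92}. Much
less is known about their sections. In genus~$0$, the sections of
$L_i$ define Kapranov's contraction \cite{Kap93}, and the dimensions
of the spaces of sections of all monomials in the $L_i$ are known by
work of Pandharipande \cite{Pan97} and Lee \cite{Lee97}. In genus~$1$,
the Euler characteristics were computed by Lee and Qu \cite{LQ14}.

A section of $L_1^m$ on $\ocM_{g,1}$ is a rule that assigns an
$m$-canonical differential to every stable curve of genus $g$,
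algebraically in families. In higher genus one knows the following.
\begin{enumerate}
\item The bundle $L_1$ is nef and big, so such rules exist for
  $m\gg0$. For $g\ge3$ it is not semiample in characteristic~$0$, by
  Keel \cite{Kee99}.
\item For $m=2$ such a rule gives a holomorphic $1$-form on
  $\mathcal M_g$. By Favale--Pirola--Torelli \cite{FPT20}, it is zero
  when $g\ge5$.
\item The Wronskian that cuts out the Weierstrass points, combined
  with a Siegel modular form, gives a nonzero section for
  $m=2g(g+1)$.
\end{enumerate}
This leaves the problem of finding the degree in which the first
section appears. We know of no lower bound in the literature that
grows with~$g$. We show that the construction in (3) is nearly optimal.

More generally, let $\mm=(m_1,\dotsc,m_n)$ be a vector of positive
integers with sum $|\mm|$. Our main result,
Theorem~\ref{thm:vanishing}, says that for an absolute constant $c>0$,
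\begin{displaymath}
  H^0\bigl(\ocM_{g,n},\,L_1^{m_1}\otimes\dotsb\otimes L_n^{m_n}\bigr)=0
  \qquad\text{if}\quad n|\mm|\le\frac{c\,g^2}{(\log g)^2}.
\end{displaymath}
On the other hand, for every $n\le g$ there are nonzero sections with
$n|\mm|\le6g^2$. We construct them in Section~\ref{sec:bundles}. We do
not know whether the factor $(\log g)^2$ can be removed.

\smallskip

The proof has an algebraic half and an analytic half.
Section~\ref{sec:moving} contains the first. We fix a curve $F$ of
genus $h$ and move nodes or branch points along it. A section turns
out to be a sum of terms, each involving fewer than $2n|\mm|/h$ of the
moving points. The two sheets of a double cover can only be told apart
by using all the branch points. Together with the double pole in the
derivative of a section, familiar as the conformal Ward identity
\cite{BPZ84}, this forces the section to vanish on double covers, and
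hence on curves with many nodes.

In Section~\ref{sec:orders} we show that, in the same range of
degrees, a nonzero section stays nonzero when a nonseparating loop is
pinched. The method is to apply the Schwarz lemma on a plumbing disc.
Bakker and Grushevsky \cite[Proposition~3.5]{BG26} use such discs to
bound the slope of $\ocM_g$ from below, and this is the closest earlier
work. Nonseparating annuli of modulus $\gtrsim1/\log g$ go back to
Buser--Sarnak \cite{BS94}, and we find short loops by the graph
argument of Balacheff--Parlier--Sabourau \cite{BPS12}. The new point
is to place the annulus so that removing it changes the hyperbolic
metric at the marked points by only $O(n\log g/g^2)$ on average. The
two halves are combined in Section~\ref{sec:vanishing}.

\smallskip

Section~\ref{sec:foliations} gives an application to foliated
surfaces. Hacon and Langer \cite{HL21} proved effective birationality
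for foliations of general type with a fixed Hilbert function, and
L\"u \cite{Lu25} showed that no universal bound exists. The first
nonzero plurigenus has since been used to bound automorphism groups
\cite{Xu26}, and its occurrence in degree one gives a sharp bound on
the volume \cite{GHL26}. For algebraically integrable foliations the
natural parameter is the genus $g$ of a general leaf, as in the work of
Pereira and Svaldi \cite{PS19}. Let $m(g)$ be the least integer such
that every such foliation of general type has a nonzero plurigenus in
some positive degree $m\le m(g)$. In Theorem~\ref{thm:foliations} we
prove that
\begin{displaymath}
  \frac{c\,g^2}{(\log g)^2}<m(g)\le12g^2.
\end{displaymath}
The lower bound comes from stable fibrations with smooth total space,
for which the canonical divisor of the foliation is ample and Cartier.

\medskip

We work over $\bC$. All moduli spaces are regarded as stacks, and all
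hyperbolic metrics are complete, of curvature $-1$. We write
$a\lesssim b$ if $a$ is at most an absolute constant times $b$.

\section{Cotangent line bundles}
\label{sec:bundles}

\subsection{Notation}

Throughout, $\mm=(m_1,\dotsc,m_n)$ is a vector of positive integers,
with $n\ge1$. We write a point of $\ocM_{h,n+N}$ as
$(C;x_1,\dotsc,x_n,y_1,\dotsc,y_N)$ and put
\begin{displaymath}
  L^\mm=L_1^{m_1}\otimes\dotsb\otimes L_n^{m_n}.
\end{displaymath}
Thus the points $y_j$ carry no weight.

Let $\Delta_\irr$ be the boundary divisor of curves with a
nonseparating node. For $2\le h\le g$, let
\begin{displaymath}
  \xi_h\colon\ocM_{h,\,n+2(g-h)}\longrightarrow\ocM_{g,n}
\end{displaymath}
be the map that glues the points $y_j$ in pairs. For $2\le h<g$, let
$\Delta_h\subset\ocM_{g,n}$ be the image of
$\ocM_{h,n+1}\times\ocM_{g-h,1}$. On this divisor all the points $x_i$
lie on the side of genus $h$. The gluing maps pull back $L^\mm$ to
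$L^\mm$.

In characteristic $0$, the vanishing sequence of a linear series at a
general point is $0,1,2,\dotsc$. So if $F$ is a smooth curve of genus
$h$ and $a_1,\dotsc,a_n\ge0$ are integers with $\sum a_i\le h$, then
for general points $x_i\in F$,
\begin{equation}\label{eq:general-points}
  h^0\bigl(K_F-\textstyle\sum a_ix_i\bigr)=h-\sum a_i,
  \qquad h^0\bigl(\cO_F(\sum a_ix_i)\bigr)=1.
\end{equation}

\subsection{The hyperbolic norm}
\label{sec:norm}

For a hyperbolic Riemann surface $S$, write its metric in a local
coordinate as $\rho_S|dz|$. Given a smooth pointed curve $(C;x,y)$ of
genus $h\ge2$, let $S_i$ be $C$ with all the marked points other than
$x_i$ removed. The \emph{hyperbolic norm} on $L^\mm$ over
$\mathcal M_{h,n+N}$ is
\begin{displaymath}
  \Bigl\|\prod_i dz_i^{m_i}\Bigr\|=\prod_i\rho_{S_i}(x_i)^{-m_i}.
\end{displaymath}
We use two standard facts.

\smallskip (a) The line bundle $L_1$ on $\ocM_{h,n+N}$ is big. Indeed,
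it is nef \cite{Kee99}, and its top self-intersection is $1/(24^hh!)$
by the Witten--Kontsevich theorem. Hence some power of $L_1$ has a
nonzero section vanishing on the whole boundary.

\smallskip (b) Near the boundary, the hyperbolic norm of a local
generator of $L_i$ is bounded by a power of $|\log|t||$, where $t$ is a
local equation of the boundary. See Wolpert \cite{Wol90}, and
\cite{FM09} for pointed curves. Hence a section of $L^\mm$ that
vanishes on the whole boundary has bounded hyperbolic norm.

\subsection{Wronskians}
\label{sec:wronskians}

Let $\bE$ be the Hodge bundle and $\lambda=\det\bE$. The theta series
of the lattice $E_8$ is a Siegel modular form of weight~$4$ for
$\operatorname{Sp}(2g,\bZ)$. It defines a section
$\vartheta\in H^0(\ocM_g,\lambda^4)$. Since its constant term is $1$,
it is nonzero at totally degenerate curves.

\begin{proposition}[Existence of sections]\label{prop:existence}
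  Let $g\ge2$ and $1\le n\le g$. There is a vector $\mm$ with
  $n|\mm|\le6g^2$ and $H^0(\ocM_{g,n},L^\mm)\ne0$. For $n=1$ one can
  take $m_1=2g(g+1)$.
\end{proposition}

\begin{proof}
  Write $g=g_1+\dotsb+g_n$ with $1\le g_i\le g/n+1$. Consider the map
  that sends a section of the dualizing sheaf to its jets of order
  $g_i-1$ at the points $x_i$. Its determinant is a section
  \begin{displaymath}
    W\in H^0\Bigl(\ocM_{g,n},\
    \lambda^{-1}\otimes\bigotimes_iL_i^{g_i(g_i+1)/2}\Bigr),
  \end{displaymath}
  which is nonzero by \eqref{eq:general-points}. Then $\vartheta W^4$
  is a nonzero section of $L^\mm$ for $m_i=2g_i(g_i+1)$, and
  $n|\mm|\le2g^2+4gn\le6g^2$.
\end{proof}

\section{Moving points on a fixed curve}
\label{sec:moving}

\subsection{Vanishing of mixed derivatives}

Let $F$ be a smooth projective curve of genus $h\ge2$. Fix a theta
characteristic, so that $K_F^w$ is defined for $w\in\frac12\bZ$. Put
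\begin{displaymath}
  U_{n,N}=\bigl\{(x,y)\in F^n\times F^N:\
  \text{the $x_i$ are distinct, and $y_j\ne x_i$ for all $i,j$}\bigr\}.
\end{displaymath}
The points $y_j$ are allowed to coincide with each other.

\begin{definition}
  A \emph{multidifferential} on $U_{n,N}$ is a regular section, on a
  finite \'etale cover of $U_{n,N}$, of the pullback of
  $K_F^{w_1}\boxtimes\dotsb\boxtimes K_F^{w_{n+N}}$. The numbers
  $w_i\in\frac12\bZ$ are its \emph{weights}, and their sum is its
  \emph{total weight}.
\end{definition}

We think of a multidifferential as a multivalued section with finitely
many branches.

\begin{lemma}\label{lem:weight}
  A nonzero multidifferential has nonnegative total weight.
\end{lemma}

\begin{proof}
  Restrict to a connected component of the cover on which it is
  nonzero, take the norm, and square. This multiplies the weights by a
  positive integer. So it suffices to consider a nonzero rational
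  section on $F^p$, with integral weights and with poles only on the
  diagonals. We use induction on $p$. If there are no poles, then every
  weight is nonnegative because $h\ge2$. If there is a pole of order
  $b>0$ along a diagonal, then the leading coefficient is a nonzero
  section of the same kind on $F^{p-1}$, whose total weight is smaller
  by $b$.
\end{proof}

For distinct points $x_1,\dotsc,x_n$, let $R_x$ be the ring of regular
functions on the \'etale Galois cover of
$F^\circ=F\setminus\{x_1,\dotsc,x_n\}$ with group $H_1(F^\circ,\bZ/2)$.
We view its elements as multivalued functions on $F^\circ$. Pole
orders are measured in local coordinates on $F$, so they lie in
$\frac12\bZ$.

\begin{lemma}\label{lem:poles}
  For general $x$, every nonconstant $\varphi\in R_x$ has a branch with
  a pole of order greater than $h/(2n)$ at some $x_i$.
\end{lemma}

\begin{proof}
  Suppose that all the pole orders are at most $h/(2n)$. The same is
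  then true for each eigencomponent $\varphi_\chi$ of $\varphi$ under
  the Galois group. The square $\varphi_\chi^2$ is a rational function
  on $F$ with polar divisor at most $\lfloor h/n\rfloor\sum x_i$. It is
  constant by \eqref{eq:general-points}. Hence $\varphi$ is constant.
\end{proof}

\begin{proposition}[Mixed derivatives]\label{prop:mixed}
  Let $\sigma$ be a multidifferential on $U_{n,N}$ of total weight $w$
  and of weight $0$ in each $y_j$. Suppose that every branch of
  $\sigma$, as a function of any single $y_j$, belongs to $R_x$. If
  $1\le k\le N$ and $kh\ge2nw$, then
  \begin{displaymath}
    d_{y_1}\dotsm d_{y_k}\sigma=0.
  \end{displaymath}
\end{proposition}

\begin{proof}
  Suppose that $\tau_0=d_{y_1}\dotsm d_{y_k}\sigma$ is nonzero. It has
  total weight $w+k$. For $l=1,\dotsc,k$ we construct a nonzero
  multidifferential $\tau_l$ in the variables $x,y_{l+1},\dotsc,y_N$
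  with the following properties.
  \begin{enumerate}
  \item For $l<j\le k$, it has weight $1$ in $y_j$, and as a $1$-form
    in $y_j$ it lies in $dR_x$.
  \item Its total weight is smaller than that of $\tau_{l-1}$ by more
    than $1+h/(2n)$.
  \end{enumerate}
  Note that $\tau_0$ satisfies (1).

  Enlarge $U_{n,N-l+1}$ by allowing $y_l$ to equal one of the $x_i$.
  This adds $n$ disjoint smooth divisors, each isomorphic to
  $U_{n,N-l}$. Let $z$ be a local coordinate on $F$. Near the divisor
  $y_l=x_i$, every branch of $\tau_{l-1}$ has an expansion
  \begin{displaymath}
    \sum_{a\in\frac12\bZ}c_a\cdot\bigl(z(y_l)-z(x_i)\bigr)^{-a-1}dz(y_l),
  \end{displaymath}
  in which $a$ is bounded above and the $c_a$ are holomorphic in the
  remaining variables. Let $a$ be the largest index that occurs for any
  $i$ and any branch. By (1) and Lemma~\ref{lem:poles}, we have
  $a>h/(2n)$.

  Fix an $i$ for which $a$ occurs, and let $\tau_l=c_a$. Being a leading
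  coefficient, it transforms as a tensor: the weight in $x_i$ drops by
  $a$, and the variable $y_l$, of weight~$1$, disappears. Normalize the
  enlarged space in the cover on which $\tau_{l-1}$ is defined. By
  Abhyankar's lemma, the reduced preimage of the divisor $y_l=x_i$ is
  finite \'etale over that divisor. Hence $\tau_l$ is a regular section
  on a finite \'etale cover of $U_{n,N-l}$; when $a\notin\bZ$, a
  further double cover identifies the relevant square root of $K_F$
  with the fixed one. Thus (2) holds. For fixed $x$ and $j>l$, the
  $1$-forms in $y_j$ given by $\tau_{l-1}$ lie in a finite-dimensional
  subspace of $dR_x$ independent of $y_l$. So do their expansion
  coefficients, which gives (1).

  The total weight of $\tau_k$ is less than $w-kh/(2n)\le0$. This
  contradicts Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Double covers}

\begin{proposition}[Vanishing on double covers]\label{prop:double}
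  Let $s\in H^0(\ocM_{g,n},L^\mm)$, let $h\ge2$, and put
  $N=2(g-2h+1)$. Suppose that
  \begin{displaymath}
    N\ge4\qquad\text{and}\qquad Nh\ge2(n+1)(|\mm|+2).
  \end{displaymath}
  Then $s$ vanishes at every smooth pointed curve that is a double
  cover of a curve of genus $h$. It also vanishes on $\Delta_h$.
\end{proposition}

\begin{proof}
  Let $\mathcal T\to\ocM_{g,n}$ be the $(\bC^*)^n$-bundle
  parameterizing stable curves $(C;\tilde x_1,\dotsc,\tilde x_n)$ with
  nonzero tangent vectors $v_i$ at the marked points. The section $s$
  is a regular function $\hat s$ on $\mathcal T$, homogeneous of degree
  $m_i$ in $v_i$. The cotangent space of $\mathcal T$ is
  \begin{displaymath}
    H^0\bigl(C,\ \Omega^1_C\otimes\omega_C(2\textstyle\sum\tilde x_i)\bigr).
  \end{displaymath}
  Pairing with the vector field that rescales $v_i$ gives, up to sign,
  the coefficient of $(dz/z)^2$ at $\tilde x_i$. Thus $d\hat s$ is a
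  quadratic differential on $C$, regular at the unmarked smooth points,
  and
  \begin{equation}\label{eq:ward}
    d\hat s=\bigl(\pm m_i\hat s+O(z)\bigr)\,(dz/z)^2
    \qquad\text{near }\tilde x_i.
  \end{equation}

  Fix a smooth curve $F$ of genus $h$. Over a point
  $(x_0,x_1,\dotsc,x_n,y)$ of $U_{n+1,N}$, consider the double covers
  $\pi\colon C\to F$ with branch divisor $\sum y_j$, together with
  lifts $\tilde x_0,\dotsc,\tilde x_n$ of the points $x_i$. Such data
  are the same as square roots of $\cO_F(\sum y_j)$ in the group of
  line bundles trivialized at $x_0,\dotsc,x_n$. They therefore form a
  finite \'etale cover $\widetilde U\to U_{n+1,N}$. For fixed $x$, this
  cover is a torsor under an elementary abelian $2$-group.

  Outside a closed subset of codimension $2$, at most two of the $y_j$
  coincide. There $C$ is a stable curve of genus $g$, and the
  $\tilde x_i$ are distinct smooth points. Let $\iota$ be the covering
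  involution. Form $d\hat s$ at $(C;\tilde x_1,\dotsc,\tilde x_n)$, use
  $\pi$ to identify tangent spaces of $C$ with those of $F$, and put
  \begin{displaymath}
    \sigma=d\hat s(\tilde x_0)-d\hat s(\iota\tilde x_0).
  \end{displaymath}
  Since $\widetilde U$ is smooth, $\sigma$ extends to a
  multidifferential on $U_{n+1,N}$. Its weights are $2,m_1,\dotsc,m_n$
  in the $x_i$ and $0$ in the $y_j$. As a function of a single $y_j$ it
  belongs to $R_x$. Proposition~\ref{prop:mixed} gives
  \begin{displaymath}
    d_{y_1}\dotsm d_{y_N}\sigma=0.
  \end{displaymath}

  Let $\alpha$ be the involution of $\widetilde U$ that replaces
  $\tilde x_0$ by $\iota\tilde x_0$. Then $\alpha^*\sigma=-\sigma$, and
  the same holds for the derivatives of $\sigma$. Letting any one $y_j$
  go around $x_0$ joins a point of $\widetilde U$ to its image under
  $\alpha$. So an anti-invariant multidifferential of weight $0$ in
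  $y_j$ that is killed by $d_{y_j}$ is zero. Applying this $N$ times,
  we get $\sigma=0$.

  Hence the quadratic differential $d\hat s$ on $C$ is
  $\iota$-invariant. It is regular at the unmarked point
  $\iota\tilde x_1$, so it is regular at $\tilde x_1$. By
  \eqref{eq:ward}, $\hat s=0$. By continuity this holds for all
  positions of the marked points, which proves the first assertion.

  For the second, take a smooth pointed curve $(F;x_1,\dotsc,x_n,p)$ of
  genus $h$. Let $H\to\bP^1$ be a double cover with $N$ branch points,
  and attach two copies of $(F,p)$ to a conjugate pair of points of
  $H$. The resulting curve is an admissible double cover of
  $F\cup_p\bP^1$, so it is a limit of smooth double covers of curves of
  genus $h$, as in \cite[\S4]{HM82}. Placing the $x_i$ on the first copy
  of $F$ gives a point of $\Delta_h$ at which $s$ vanishes. The pullback
  of $s$ to $\ocM_{h,n+1}\times\ocM_{g-h,1}$ comes from the first
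  factor, because the second is proper, smooth and connected. Hence
  this pullback is zero.
\end{proof}

\subsection{Collecting the nodes}

\begin{proposition}[From many nodes to one tail]\label{prop:collect}
  Let $s\in H^0(\ocM_{g,n},L^\mm)$, let $h\ge2$, and put
  $k=\lceil2n|\mm|/h\rceil$. Suppose that $h+k\le g$ and
  $\xi_h^*s\ne0$. Then $s$ does not vanish identically on $\Delta_{h'}$
  for some $h'$ with $h\le h'<h+k$.
\end{proposition}

\begin{proof}
  Put $N=2(g-h)$. Choose a smooth curve $F$ of genus $h$ for which
  \begin{displaymath}
    \sigma(x,y)=(\xi_h^*s)(F;x,y)
  \end{displaymath}
  is not identically zero. At a general point of a diagonal $y_j=y_l$,
  the family of stable pointed curves extends by adding a rational tail
  away from the $x_i$. So $\sigma$ is regular there, and it is a
  single-valued multidifferential on $U_{n,N}$ of total weight $|\mm|$.
  By Proposition~\ref{prop:mixed}, its mixed derivative in any $k$ of
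  the variables $y_j$ vanishes.

  Fix $x$ with $\sigma(x,\cdot)\ne0$, and a point $p\in F$ different
  from the $x_i$. Let $e_j$ be the operator that sets $y_j=p$.
  Integrating the mixed derivatives shows that a product of $k$
  distinct operators $1-e_j$ kills $\sigma(x,\cdot)$. Now expand
  \begin{displaymath}
    1=\prod_{j=1}^N\bigl(e_j+(1-e_j)\bigr).
  \end{displaymath}
  We find that $\sigma(x,y)\ne0$ at some $y$ with fewer than $k$
  coordinates different from~$p$.

  Recall that the $y_j$ are glued in pairs. Let $I$ be the set of pairs
  containing a coordinate different from $p$, so that $|I|<k\le g-h$.
  After a small perturbation, the $2|I|$ points in these pairs are
  distinct and different from $p$, and still $\sigma(x,y)\ne0$.
  Approach this configuration along an arc of configurations of
  distinct points. The stable limit is $F$ with a rational tree
  attached at $p$, carrying all the pairs outside $I$. Its image under
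  $\xi_h$ is a point of $\Delta_{h+|I|}$ at which $s$ is nonzero.
\end{proof}

\section{Vanishing orders along the nonseparating boundary}
\label{sec:orders}

In this section $C$ is a compact Riemann surface of genus $h\ge2$, and
$S$ is $C$ with $N\le6h$ points removed. Distances, balls $B(p,r)$ and
the Laplacian $\nabla^2$ refer to the hyperbolic metric of $S$, whose
area is at most $16\pi h$.

\subsection{Comparison of hyperbolic metrics}

Let $G(r)$ be the Green kernel of $2-\nabla^2$ on the hyperbolic
plane, as a function of the distance. Explicitly,
\begin{displaymath}
  G(r)=\frac1{2\pi}\Bigl(\cosh r\cdot\log\coth\frac r2-1\Bigr).
\end{displaymath}
It is positive, decreasing and integrable, and it is $O(e^{-2r})$ as
$r\to\infty$. Since area grows like $e^r$, the integral of $G$ outside
a ball of radius $r\ge0$ is $\lesssim e^{-r}$.

For an open set $\Omega\subset S$ with preimage $\widetilde\Omega$ in
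the universal cover, define
\begin{displaymath}
  \phi_\Omega(x)=\int_{\widetilde\Omega}G\bigl(d(\tilde x,z)\bigr)\,
  d\mathrm{Area}(z),
\end{displaymath}
where $\tilde x$ is any lift of $x$. This function is bounded and
continuous on $S$, it is subadditive in $\Omega$, and it satisfies
$\nabla^2\phi_\Omega\le2\phi_\Omega$ in the sense of distributions.

\begin{lemma}\label{lem:comparison}
  Let $S'\subset S$ be the complement of a finite set, and let
  $A\subset S'$ be a compact nonseparating annulus. Let
  $\Omega\subset S$ be an open set containing the closed
  $1$-neighborhood of $A$. Then for $x\in S'\setminus\Omega$,
  \begin{displaymath}
    \log\frac{\rho_{S'\setminus A}(x)}{\rho_{S'}(x)}\lesssim\phi_\Omega(x).
  \end{displaymath}
\end{lemma}

\begin{proof}
  Call the left side $u(x)$. The Schwarz lemma gives $u\ge0$ and
  $\rho_{S'}\ge\rho_S$. The curvature equation then gives
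  \begin{displaymath}
    \nabla^2u=(\rho_{S'}/\rho_S)^2\,(e^{2u}-1)\ge2u.
  \end{displaymath}
  If $d(p,A)\ge1$, then the unit ball about $p$ in the metric of $S'$
  misses $A$. Applying the Schwarz lemma to a unit ball in the universal
  cover of $S'$, we get $u(p)\le\log\coth\frac12$. If $d(p,A)=1$, then
  $\widetilde\Omega$ contains a unit ball within distance $2$ of
  $\tilde p$, so $\phi_\Omega(p)\gtrsim1$.

  Hence, for an absolute constant $b$, the function $v=u-b\phi_\Omega$
  is negative where $d(\cdot,A)=1$. Where $d(\cdot,A)>1$, it is bounded
  and satisfies $\nabla^2v\ge2v$. Extend $\max(v,0)$ from the latter
  region by zero. We obtain a bounded subharmonic function on $S'$,
  which is the complement of a finite set in $C$. Such a function is
  constant, and so it is zero.
\end{proof}

\subsection{Short loops away from the marked points}

\begin{lemma}\label{lem:loop}
  There is an absolute constant $\epsilon>0$ with the following
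  property. Let $x_1,\dotsc,x_n\in S$, where $n\le\epsilon h$. Then
  there is a finite set $Q\subset S$ such that:
  \begin{enumerate}
  \item the set $\bigcup_{p\in Q}B(p,\frac12)$ contains a closed curve
    of length $\lesssim\log h$ that is nonzero in $H_1(C,\bZ/2)$;
  \item the set $\Omega=\bigcup_{p\in Q}B(p,3)$ contains none of the
    $x_i$, and
    \begin{displaymath}
      \sum_im_i\,\phi_\Omega(x_i)\lesssim\frac{n|\mm|\log h}{h^2}.
    \end{displaymath}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Homology is taken with coefficients in $\bZ/2$. Let $K\subset S$ be
  the compact set where the injectivity radius is at least $\frac12$.
  Its complement is a disjoint union of cusp neighborhoods and of
  annuli about simple closed geodesics \cite[Chapter~4]{Bus92}. The
  image of $H_1(K)$ in $H_1(C)$ is the orthogonal complement of the
  span of these geodesics. That span is isotropic, so the image has
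  dimension at least $h$.

  Let $P$ be a maximal $\frac1{10}$-separated subset of $K$. Comparing
  areas, we see that $|P|\lesssim h$, and that a ball of radius $r$
  contains $\lesssim e^r$ points of $P$. Form a graph $\Gamma$ on $P$
  by joining points at distance at most $\frac3{10}$, and map its edges
  to the shortest geodesics. The degrees of its vertices are
  $\lesssim1$. A loop in $K$ can be cut into arcs of length at most
  $\frac1{10}$, and moving the endpoints to nearby points of $P$
  deforms it in $S$ into a loop of edges. So the image of $H_1(\Gamma)$
  in $H_1(C)$ has dimension at least $h$.

  Define $r\ge0$ by $e^r=\epsilon h/n$. In this paragraph the implied
  constants do not depend on $\epsilon$. First delete the vertices
  within distance $r+3$ of some $x_i$. There are
  $\lesssim ne^r=\epsilon h$ of them. For the remaining vertices put
  \begin{displaymath}
    \mu(p)=\sum_im_i\,\phi_{B(p,3)}(x_i).
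  \end{displaymath}
  The balls $B(p,3)$ have bounded overlap and lie at distance at least
  $r$ from every $x_i$. Therefore
  \begin{displaymath}
    \sum_p\mu(p)\lesssim|\mm|e^{-r}=\frac{n|\mm|}{\epsilon h}.
  \end{displaymath}
  After deleting at most $\epsilon h$ further vertices, we have
  $\mu(p)\lesssim n|\mm|/(\epsilon h)^2$ at all the others. In total we
  have deleted $\lesssim\epsilon h$ edges, and each lowers the
  dimension of the image in $H_1(C)$ by at most one. Fix $\epsilon$ so
  small that this dimension is still at least $h/2$.

  If a nonzero cycle of the remaining graph maps to zero in $H_1(C)$,
  delete one of its edges. This does not change the image. Repeating,
  we reach a graph $\Gamma'$ for which $H_1(\Gamma')\to H_1(C)$ is
  injective and $\dim H_1(\Gamma')\ge h/2$. By Bollob\'as--Szemer\'edi
  \cite{BS02}, a graph with $v$ vertices and first Betti number
  $b\ge1$ has a cycle with $\lesssim(1+v/b)\log(b+1)$ edges. So
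  $\Gamma'$ has a cycle with $\lesssim\log h$ edges, and it is nonzero
  in $H_1(C)$. Let $Q$ be its set of vertices. Then (1) holds, and (2)
  follows by summing $\mu(p)$ over $Q$.
\end{proof}

\begin{lemma}[Choice of the annulus]\label{lem:annulus}
  Let $x_1,\dotsc,x_n\in S$ be distinct, with $n\le\epsilon h$, and put
  $S_i=S\setminus\{x_j:j\ne i\}$. There is a compact nonseparating
  annulus $A\subset S\setminus\{x_1,\dotsc,x_n\}$, given by
  $e^{-a}\le|z|\le1$ in a holomorphic coordinate on a neighborhood of
  it, such that
  \begin{displaymath}
    a\gtrsim\frac1{\log h},\qquad
    \eta:=\sum_im_i\log\frac{\rho_{S_i\setminus A}(x_i)}{\rho_{S_i}(x_i)}
    \lesssim\frac{n|\mm|\log h}{h^2}.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Take $Q$ and the closed curve from Lemma~\ref{lem:loop}. Choose a
  connected, relatively compact domain
  $\Sigma\subset\bigcup_{p\in Q}B(p,2)$ with smooth boundary that
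  contains the closed $1$-neighborhood of the curve. Give $\Sigma$ its
  own hyperbolic metric, which has no cusps. By the Schwarz lemma, the
  length of the curve grows by a factor of at most $\coth\frac12$.

  Let $\gamma$ be a shortest closed curve in $\Sigma$ that is nonzero
  in $H_1(C,\bZ/2)$. It is a geodesic of length $\ell\lesssim\log h$.
  It is simple, since otherwise it would split into two shorter closed
  curves whose classes add up to $[\gamma]$.

  We estimate its collar as in \cite{BS94}. Suppose that the maximal
  embedded collar in $\Sigma$ has finite half-width $w_0$. Then there
  is a simple geodesic arc of length $2w_0$ meeting $\gamma$ only at its
  endpoints, and perpendicularly. If it joins the two sides of
  $\gamma$, it closes up along $\gamma$ to a curve of length at most
  $2w_0+\ell/2$ having intersection number one with $\gamma$. By
  minimality, $w_0\ge\ell/4$. Otherwise the arc and $\gamma$ span a pair
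  of pants. The classes of its other two boundary geodesics add up to
  $[\gamma]$, so one of them has length $\ell'\ge\ell$. The formula for
  right-angled pentagons \cite[Theorem~2.3.4]{Bus92} gives
  \begin{displaymath}
    \cosh(\ell'/2)=\sinh w_0\cdot\sinh(\ell''/2),
  \end{displaymath}
  where $\ell''\le\ell$ is the length of a subarc of $\gamma$. Hence
  $\sinh w_0>1$.

  In all cases, the closed collar $A$ of half-width $w=\min(\ell,1)/8$
  is embedded. For this annulus,
  \begin{displaymath}
    a=\frac{4\pi\arctan(\sinh w)}{\ell}\gtrsim\frac1{\log h}.
  \end{displaymath}
  Its closed $1$-neighborhood in $S$ lies in $\Omega$. The bound for
  $\eta$ now follows from Lemma~\ref{lem:comparison}, applied with
  $S'=S_i$, and Lemma~\ref{lem:loop}(2).
\end{proof}

\subsection{Plumbing}

\begin{proposition}[Bound on the vanishing order]\label{prop:order}
  Let $h\ge2$, $N\le6h$ and $n\le\epsilon h$. If a nonzero section
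  $s\in H^0(\ocM_{h,n+N},L^\mm)$ vanishes to order $j$ along
  $\Delta_\irr$, then
  \begin{displaymath}
    j\lesssim\frac{n|\mm|(\log h)^2}{h^2}.
  \end{displaymath}
\end{proposition}

\begin{proof}
  Suppose first that $M=\sup\|s\|$ is finite. Let $(C;x,y)$ be any
  smooth pointed curve, put $S=C\setminus\{y_1,\dotsc,y_N\}$, and take
  the annulus $A$ of Lemma~\ref{lem:annulus}. Use the coordinate $z$
  near its outer boundary and $z'=e^{-a}/z$ near its inner boundary.
  For $|q|<1$, let $C_q$ be obtained from $C$ by replacing $A$ with
  \begin{displaymath}
    \{(z,z'):\ zz'=q,\ |z|\le1,\ |z'|\le1\}.
  \end{displaymath}
  This is a holomorphic family of stable pointed curves. It contains
  $C\setminus A$ as a constant open subset, $C_{e^{-a}}=C$, and
  $C_0\in\Delta_\irr$.

  In fixed coordinates $z_i$ at the points $x_i$, write
  $s=\sigma(q)\prod dz_i^{m_i}$. The function $\sigma$ is holomorphic on
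  the unit disc and vanishes to order at least $j$ at $0$. For $q\ne0$,
  the surface that defines the norm of $dz_i$ on $C_q$ contains
  $S_i\setminus A$. So its hyperbolic density at $x_i$ is at most
  $\rho_{S_i\setminus A}(x_i)$, and
  \begin{displaymath}
    |\sigma(q)|\le M\prod_i\rho_{S_i\setminus A}(x_i)^{m_i}
    =Me^\eta\prod_i\rho_{S_i}(x_i)^{m_i}.
  \end{displaymath}
  The Schwarz lemma at $q=e^{-a}$ gives
  \begin{displaymath}
    \|s(C;x,y)\|\le Me^{\eta-ja}.
  \end{displaymath}
  The bounds for $\eta$ and $a$ in Lemma~\ref{lem:annulus} do not depend
  on $(C;x,y)$. Since the left side can be arbitrarily close to $M$,
  they give the stated bound for $j$.

  In general, use Section~\ref{sec:norm}(a) to choose a nonzero section
  $t$ of some power $L_1^b$ that vanishes on the whole boundary. For
  every $k\ge1$, the section $s^kt$ has bounded norm by
  Section~\ref{sec:norm}(b). The first case gives
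  \begin{displaymath}
    kj\lesssim\frac{n(k|\mm|+b)(\log h)^2}{h^2}.
  \end{displaymath}
  Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{The vanishing theorem}
\label{sec:vanishing}

\begin{theorem}[Vanishing of sections]\label{thm:vanishing}
  There is an absolute constant $c>0$ such that, for all $g\ge2$,
  $n\ge1$ and positive integers $m_1,\dotsc,m_n$ with
  \begin{displaymath}
    n|\mm|\le\frac{c\,g^2}{(\log g)^2},
  \end{displaymath}
  one has $H^0(\ocM_{g,n},L^\mm)=0$.
\end{theorem}

\begin{proof}
  We take $c$ sufficiently small. Since $1\le n^2\le n|\mm|$, the
  hypothesis then forces $g$ to be large and $n\le\epsilon g/4$. Put
  $h_0=\lceil g/4\rceil$, and suppose that $s$ is a nonzero section.

  We show by descending induction that $\xi_h^*s\ne0$ for
  $h_0\le h\le g$. This is clear for $h=g$. Suppose it holds for some
  $h>h_0$. Then $2(g-h)\le6h$ and $n\le\epsilon h$, so
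  Proposition~\ref{prop:order} applies. The order of $\xi_h^*s$ along
  $\Delta_\irr$ is an integer $\lesssim c$, and hence it is zero. The
  divisor $\Delta_\irr$ is the image of the map that glues one more
  pair of points. Therefore $\xi_{h-1}^*s\ne0$.

  For small $c$ and large $g$, we have
  $h_0+\lceil2n|\mm|/h_0\rceil\le g/3$. By
  Proposition~\ref{prop:collect}, there is an $h'$ with
  $g/4\le h'\le g/3$ such that $s$ does not vanish identically on
  $\Delta_{h'}$.

  On the other hand, $N=2(g-2h'+1)\ge2g/3$, so that
  \begin{displaymath}
    Nh'\ge\frac{g^2}6\ge12\,n|\mm|\ge2(n+1)(|\mm|+2).
  \end{displaymath}
  By Proposition~\ref{prop:double}, $s$ vanishes on $\Delta_{h'}$. This
  is a contradiction.
\end{proof}

Together with Proposition~\ref{prop:existence}, this shows that for
$1\le n\le g$ the least total degree of a nonzero section lies between
$cg^2/(n(\log g)^2)$ and $6g^2/n$.

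\begin{corollary}[Near minimality of the Weierstrass divisor]
  Suppose that $L_1^m\otimes\lambda^{-k}$ has a nonzero section on
  $\ocM_{g,1}$, where $m\ge1$ and $k\ge0$. Then
  \begin{displaymath}
    m>\frac{c\,g^2}{4(\log g)^2}.
  \end{displaymath}
\end{corollary}

\begin{proof}
  If $s$ is such a section, then $\vartheta^ks^4$ is a nonzero section
  of $L_1^{4m}$.
\end{proof}

For comparison, the Wronskian has $m=g(g+1)/2$ and $k=1$.

\section{An application: plurigenera of fibrations and foliations}
\label{sec:foliations}

Let $\cF$ be an algebraically integrable foliation on a projective
surface, whose general leaf has genus $g\ge2$. After blowing up, $\cF$
is given by a fibration $f\colon X\to T$, with $X$ smooth and with
connected fibers of normal crossing support. Let $B\subset T$ be a
finite set containing the critical values, and put
$D=f^{-1}(B)_{\rm red}$. Then $\cF$ has reduced singularities, and
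\begin{equation}\label{eq:KF}
  K_\cF=K_X+D-f^*(K_T+B).
\end{equation}
The plurigenera $P_m(\cF)=h^0(X,mK_\cF)$ do not depend on the model;
see \cite{Bru15}. If the fibers are reduced, then $K_\cF=K_{X/T}$.

\begin{theorem}[Effective nonvanishing]\label{thm:foliations}
  Let $g\ge2$, and let $c$ be as in Theorem~\ref{thm:vanishing}.
  \begin{enumerate}
  \item For every $\cF$ as above, there is an integer $m$ with
    $1\le m\le12g^2$ and $P_m(\cF)\ne0$.
  \item There is a fibration $X\to T$, with $X$ smooth, with stable
    fibers of genus $g$ and with $K_\cF=K_{X/T}$ ample, such that
    \begin{displaymath}
      P_m(\cF)=0\qquad\text{for }1\le m\le\frac{c\,g^2}{(\log g)^2}.
    \end{displaymath}
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Choose a Galois cover $T'\to T$, with group $G$, over which there
  is a stable model $X'\to T'$. The group $G$ acts on $X'$. Enlarge $B$
  to contain the branch points, and let $B'$ be its reduced preimage.
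  Then $K_{T'}+B'$ is the pullback of $K_T+B$, and $X'$ together with
  its fibers over $B'$ is a log canonical pair. Invariant logarithmic
  pluricanonical forms descend to logarithmic pluricanonical forms. So
  by \eqref{eq:KF}, it suffices to find a nonzero $G$-invariant section
  of $\omega_{X'/T'}^m$.

  For a period matrix $\tau$ and $Z\in(E_8\otimes\bC)^g$, put
  \begin{displaymath}
    \Theta(\tau,Z)=\sum_{v\in E_8^g}
    \exp\Bigl(\pi i\sum_{a,b}\tau_{ab}(v_a,v_b)+2\pi i\sum_a(v_a,Z_a)\Bigr).
  \end{displaymath}
  This is the Riemann theta function of the principally polarized
  abelian variety $J_\tau\otimes E_8$, of dimension $8g$. By Koll\'ar
  \cite[Theorem~17.13]{Kol95}, the multiplicity of a principal theta
  divisor at any point is at most the dimension of the abelian variety.
  Hence, at a general point of $T'$, the function $\Theta$ vanishes at
  $Z=0$ to some order $d\le8g$.

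  Under $\operatorname{Sp}(2g,\bZ)$, the function $\Theta$ transforms by
  the automorphy factor of weight~$4$ times the exponential of a
  quadratic form in $Z$; see \cite{Zie89}. The exponential does not
  affect the leading Taylor term. So the term of degree $d$ is a nonzero
  $G$-invariant section of
  \begin{displaymath}
    \lambda^4\otimes\operatorname{Sym}^d(\bE^{\oplus8})
  \end{displaymath}
  over the points of $T'$ with smooth fiber. Near a singular fiber,
  choose the $a$-cycles so that their span contains the vanishing
  cycles. Then the normalized differentials form a local frame of
  $\bE$, and $\operatorname{Im}\tau$ is bounded below by a fixed
  positive definite matrix \cite[Chapter~III]{Fay73}. So the Taylor
  coefficients are bounded, and the section extends to $T'$. The
  displayed bundle embeds naturally into a direct sum of copies of
  $\bE^{\otimes e}$, where $e=4g+d\le12g$. Taking a component, we obtain
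  a nonzero $G$-invariant section $\beta$ of $\bE^{\otimes e}$.

  View $\beta$ as a section of $\omega\boxtimes\dotsb\boxtimes\omega$ on
  the $e$-th fiber power of $X'$ over $T'$, and let $b$ be its order of
  vanishing along the small diagonal. By \eqref{eq:general-points}, a
  holomorphic $1$-form on a smooth fiber is determined by its jet of
  order $g-1$ at a general point. Applying this in each variable gives
  $b\le e(g-1)$. Away from the nodes, the conormal bundle of the small
  diagonal is a direct sum of copies of $\omega_{X'/T'}$. So the leading
  term of $\beta$ has a component that is a nonzero $G$-invariant
  section of $\omega_{X'/T'}^{e+b}$. It extends over the nodes because
  $X'$ is normal. Finally, $e+b\le eg\le12g^2$.

  \smallskip

  (2) Let $\pi$ be the universal curve over $\ocM_g$, and put
  $V_m=\pi_*\omega_\pi^m$. Let $P$ be the coarse moduli space of the
  projective bundle $\bP(V_3\oplus V_3)$. It is a normal projective
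  variety. A nontrivial automorphism of a stable curve does not act by
  a scalar on the tricanonical space. Hence the points of the bundle
  with nontrivial stabilizer have codimension at least $2$. Their
  complement is a smooth open subset $j\colon P^\circ\to P$ with a
  smooth morphism to $\ocM_g$.

  Let $\cE$ be the pushforward under $j$ of the pullback of
  $\bigoplus V_m$, the sum being over $1\le m\le cg^2/(\log g)^2$. It is
  a reflexive sheaf, and Theorem~\ref{thm:vanishing} gives
  \begin{displaymath}
    H^0(P,\cE)=\bigoplus_mH^0(\ocM_{g,1},L_1^m)=0.
  \end{displaymath}
  By the Enriques--Severi--Zariski lemma, a reflexive sheaf on a normal
  projective variety of dimension at least $2$ satisfies
  $H^1(\cE(-a))=0$ for $a\gg0$. So $H^0(H,\cE|_H)=0$ for a general
  hypersurface section $H$ of large degree. Moreover, $H$ is normal and
  $\cE|_H$ is reflexive \cite[Corollary~1.1.14]{HL10}. Repeating this,
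  we reach a smooth complete intersection curve $T\subset P^\circ$,
  transverse to the boundary, with $H^0(T,\cE|_T)=0$.

  Let $X\to T$ be the induced family of stable curves. Its total space
  is smooth by transversality. It has both smooth and singular fibers,
  so it is not isotrivial, and $K_{X/T}$ is ample by Arakelov
  \cite{Ara71}. For $m$ in the stated range,
  $H^0(X,mK_{X/T})=H^0(T,V_m|_T)=0$.
\end{proof}

\end{document}
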